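\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Ob}{\mathbb{O}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cbar}{\overline{C}}

\begin{document}

\title[Higher rank rigidity by a dimension count]{Higher rank rigidity for convex real projective manifolds by a dimension count}
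\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zimmer's higher rank rigidity theorem, based on a dimension count with supporting hyperplanes. We also show that two of the eleven conditions in the original statement need a correction.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 2$. An open set $\Omega\subset\Pb(\Rb^d)$ is a \emph{properly convex domain} if it is convex and bounded in some affine chart. Its stabilizer in $\PGL_d(\Rb)$ is denoted $\Aut(\Omega)$. Closed convex real projective manifolds are the compact quotients of such domains by discrete torsion-free groups of automorphisms; see~\cite{B2008,M2014} for surveys.

Ballmann~\cite{Ba1985} and Burns--Spatzier~\cite{BS1987} showed that closed irreducible Riemannian manifolds of non-positive curvature and higher rank are locally symmetric. Zimmer~\cite{Z2023} found the projective counterpart of their theorem, with simplices in the role of flats. The purpose of this paper is to give a simpler proof of his result. We begin with the terms in its statement.

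\begin{definition} Let $\Omega\subset\Pb(\Rb^d)$ be a properly convex domain.
\begin{enumerate}
\item $\Omega$ is \emph{irreducible} if the cone over it is not a sum of two convex cones lying in complementary proper subspaces.
\item $\Omega$ is \emph{symmetric} if a semisimple Lie subgroup of $\Aut(\Omega)$ is transitive on it. The real rank of that subgroup is the \emph{real rank} of $\Omega$.
\item An open projective simplex $S\subset\Omega$ is \emph{properly embedded} if $\partial S\subset\partial\Omega$. We say $\Omega$ has \emph{higher rank} if any two of its points lie in a properly embedded simplex of dimension at least two.
\item For $x,y\in\partial\Omega$, the \emph{simplicial distance} $s_{\partial\Omega}(x,y)\in[0,\infty]$ is the least number of line segments in $\partial\Omega$ needed to form a path from $x$ to $y$.
\end{enumerate}
\end{definition}

\begin{definition} An element $T\in\Pb(\End(\Rb^d))$ is \emph{proximal} if it has a simple eigenvalue of strictly larger modulus than all the others. The corresponding eigenline is written $\ell^+_T$. An element $g\in\PGL_d(\Rb)$ is \emph{bi-proximal} if $g$ and $g^{-1}$ are proximal, and then $\ell_g^-:=\ell^+_{g^{-1}}$.
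\end{definition}

\begin{theorem}[{Zimmer~\cite[Theorem 1.4]{Z2023}}, with (8) and (9) corrected]\label{thm:main}
Let $\Gamma$ be a discrete group of automorphisms of an irreducible properly convex domain $\Omega\subset\Pb(\Rb^d)$, with $\Gamma\backslash\Omega$ compact. The following conditions are equivalent:
\begin{enumerate}
\item $\Omega$ is symmetric and its real rank is at least two,
\item $\Omega$ has higher rank,
\item the set of extreme points is closed and is not all of $\partial\Omega$,
\item the segment between any two extreme points lies in $\partial\Omega$,
\item $s_{\partial\Omega}\leq 2$ everywhere,
\item $s_{\partial\Omega}$ is finite everywhere,
\item the Prasad--Raghunathan rank of $\Gamma$ (see Section~\ref{sec:PR}) is at least two,
\item for each bi-proximal $g\in\Gamma$, the index of $g^{\Zb}$ in the centralizer $C_\Gamma(g)$ is infinite,
\item each bi-proximal $g\in\Gamma$ fixes at least three points of $\partial\Omega$,
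\item each bi-proximal $g\in\Gamma$ satisfies $[\ell_g^+,\ell_g^-]\subset\partial\Omega$,
\item each bi-proximal $g\in\Gamma$ satisfies $s_{\partial\Omega}(\ell_g^+,\ell_g^-)<\infty$.
\end{enumerate}
\end{theorem}

In~\cite{Z2023}, conditions (8) and (9) are imposed on all elements of infinite order. Call these versions $(8_\infty)$ and $(9_\infty)$. They imply (8) and (9), so Theorem~\ref{thm:main} shows that each of them implies (1). The converse is false in general. We give a counterexample and prove the converse for all but four domains.

\begin{proposition}[see Section~\ref{sec:infinite}]\label{prop:infinite} \
\begin{enumerate}[(a)]
\item There is a pair $(\Omega,\Gamma)$ which satisfies (1) but neither $(8_\infty)$ nor $(9_\infty)$.
\item Condition (1) implies $(8_\infty)$ and $(9_\infty)$, provided $\Omega$ is not the domain of positive definite real symmetric or complex Hermitian matrices of size $3$ or $4$.
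\end{enumerate}
\end{proposition}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Call $g\in\Gamma$ \emph{axial} if it is bi-proximal and $(\ell_g^+,\ell_g^-)\subset\Omega$. Condition (10) says that no element is axial. As in~\cite{Z2023}, the starting point is Benoist's theorem that $\Gamma$ is Zariski dense unless $\Omega$ is symmetric. The main task is then the following.

\begin{theorem}[see Section~\ref{sec:rigidity}]\label{thm:rigidity}
Let $\Omega$ and $\Gamma$ be as in Theorem~\ref{thm:main}. If $\Gamma$ is Zariski dense in $\PGL_d(\Rb)$, then it contains an axial element.
\end{theorem}

Let $\Lambda$ be the closure of the set of extreme points. Zimmer's proof, which is the only earlier one we know, considers a minimal face disjoint from $\Lambda$. He builds a semigroup of limits of elements of $\Gamma$, shows that it acts on the face by automorphisms, and proves that it is non-discrete and Zariski dense. A Lie algebra argument then gives a contradiction.

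We keep his idea of using a face disjoint from $\Lambda$, but we construct no automorphisms of it. For $x\in\partial\Omega$, let $N(x)\subset\Rb^d$ be the intersection of the supporting hyperplanes at $x$. We choose a bi-proximal $g$ such that the face containing $(\ell_g^+,\ell_g^-)$ misses $\Lambda$. Its span has some dimension $k\geq3$, and both spaces $N(\ell_g^\pm)$ have dimension at least $k-1$. On the other hand, we show that
\[
\dim\big(N(x)+N(y)\big)\leq k
\]
for all $(x,y)\in\Lambda^2$ near $(\ell_g^+,\ell_g^-)$. Moving the two spaces into general position gives $\min\{d,2k-2\}\leq k$. So $k=d$, which means that $g$ is axial.

The other equivalences also become shorter. In~\cite{Z2023} they use the flat torus and centralizer theorems of Islam--Zimmer~\cite{IZ2021}, Islam's description of rank one isometries~\cite{I2019}, a north-south dynamics theorem, and the computation of the rank of lattices in~\cite{PR1972}. We need none of these. The only substantial results quoted in the proof of Theorem~\ref{thm:main} are the three in Section~\ref{sec:quoted}, all of which are also used in~\cite{Z2023}. Several auxiliary lemmas are known; we prove them and indicate their sources as they appear.

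\subsection{Outline of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:density} contain standard material. The new rigidity argument occupies Sections~\ref{sec:support} and~\ref{sec:rigidity}. Sections~\ref{sec:centralizers} and~\ref{sec:PR} relate axial elements to centralizers and to the Prasad--Raghunathan rank. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Proposition~\ref{prop:infinite} in Section~\ref{sec:infinite}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $\Omega$ and $\Gamma$ satisfy the hypotheses of Theorem~\ref{thm:main}. Let $C\subset\Rb^d$ be one of the two open convex cones over $\Omega$. We identify each element of $\Gamma$ with its lift of determinant $\pm1$ preserving $C$, and points of $\Pb(\Rb^d)$ with lines in $\Rb^d$. Recall that a discrete group of automorphisms of a properly convex domain acts properly discontinuously, since it preserves the Hilbert metric.

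A \emph{supporting hyperplane} at $x\in\partial\Omega$ is the kernel of a non-zero functional which is non-negative on $C$ and vanishes on $x$. The intersection $N(x)$ of these hyperplanes satisfies $N(\gamma x)=\gamma N(x)$ for $\gamma\in\Gamma$.

\subsection{Three classical theorems}\label{sec:quoted}

\begin{theorem}[Vey~\cite{V1970}, see also~\cite{M2014}]\label{thm:vey}
Every finite index subgroup of $\Gamma$ acts irreducibly on $\Rb^d$.
\end{theorem}

\begin{theorem}[Benoist~\cite{B2003}]\label{thm:benoist}
If $\Omega$ is not symmetric, then $\Gamma$ is Zariski dense in $\PGL_d(\Rb)$.
\end{theorem}

\begin{theorem}[Koecher, Vinberg, see~\cite{FK1994}]\label{thm:KV}
If $\Omega$ is symmetric, then either it is an ellipsoid and has real rank one, or it has real rank $m-1\geq2$ and $C$ is isomorphic to the cone of positive definite elements in the Jordan algebra $\Herm_m(\Kb)$. Here $\Kb=\Rb,\Cb$ or $\Hb$, or else $\Kb=\Ob$ and $m=3$.
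\end{theorem}

\subsection{Generic elements}
Let $G$ be the identity component, for the Zariski topology, of the Zariski closure of $\Gamma$ in $\PGL_d(\Rb)$. Then $\Gamma_0:=\Gamma\cap G$ has finite index in $\Gamma$. A condition on $a\in G$ is \emph{generic} if it holds on a non-empty Zariski open set. Finitely many generic conditions can always be met simultaneously, by an element of any given finite index subgroup of $\Gamma$. We use two kinds.

\begin{observation}\label{obs:generic} \
\begin{enumerate}[(a)]
\item If $S$ is a non-zero linear map defined on $\Rb^d$ and $v\neq0$, then $Sav\neq0$ and $Sa^{-1}v\neq0$ are generic conditions.
\item If $\Gamma$ is Zariski dense and $V,W\subset\Rb^d$ are subspaces, then the condition $\dim(V+aW)=\min\{d,\dim V+\dim W\}$ is generic.
\end{enumerate}
\end{observation}

\begin{proof} The conditions are Zariski open. They are satisfiable by Theorem~\ref{thm:vey} in case (a), and because $G=\PGL_d(\Rb)$ in case (b).
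\end{proof}

\subsection{Faces and limits of linear maps}
Write $u\leq v$ if $v-u\in\Cbar$. For $u,v\in\Cbar$, write $u\asymp v$ if $c^{-1}v\leq u\leq cv$ for some $c\geq1$. For non-zero $w\in\Cbar$, the \emph{face} of $[w]$ is $F=\{[u]:u\asymp w\}$. Its linear span is
\[
\Span F=\{u\in\Rb^d: -cw\leq u\leq cw\text{ for some }c>0\},
\]
and $\{u:u\asymp w\}$ is the relative interior of the cone $\Cbar\cap\Span F$. We count $\Omega$ as a face; it is the only one spanning $\Rb^d$. The \emph{extreme points} are the one-point faces, and their convex hull is $\overline\Omega$. Their closure $\Lambda$ is a compact $\Gamma$-invariant subset of $\partial\Omega$.

The next lemma is a weak form of~\cite[Proposition 5.7]{IZ2021}.

\begin{lemma}\label{lem:limit}
For each face $F$ there is a limit $T=\lim t_n\gamma_n$ in $\End(\Rb^d)$, with $t_n>0$ and $\gamma_n\in\Gamma_0$, such that $T(\Rb^d)\subset\Span F$ and $[Tp]\in F$ for some $p\in C$.
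\end{lemma}

\begin{proof}
Fix $p\in C$ and $w\in\Cbar$ with $[w]\in F$. Since $\Gamma_0$ acts co-compactly on $\Omega$, there are $c\geq 1$ and maps $T_n=t_n\gamma_n$ with
\[
c^{-1}(w+p/n)\leq T_np\leq c(w+p/n)\qquad\text{for all }n\geq1.
\]
The $T_n$ preserve the order, so they are uniformly bounded on $\{u:-p\leq u\leq p\}$, which is a neighborhood of $0$. Any subsequential limit $T$ satisfies $Tp\asymp w$, and satisfies $-cw\leq Tu\leq cw$ on that neighborhood.
\end{proof}

\subsection{Proximal elements}\label{sec:proximal}
By continuity of eigenvalues, the proximal elements form an open subset of $\Pb(\End(\Rb^d))$ on which $T\mapsto\ell_T^+$ is continuous. A rank one map which does not vanish on its image is proximal, and $\ell_T^+$ is that image.

Let $g\in\Gamma$ be bi-proximal. Since $\Lambda$ spans $\Rb^d$, iterating $g^{\pm1}$ on suitable points of $\Lambda$ shows that $\ell_g^\pm\in\Lambda$. Choose $v^\pm\in\Cbar$ spanning $\ell_g^\pm$, and let $\lambda_+>\lambda_->0$ be their eigenvalues. There is a $g$-invariant splitting
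\[
\Rb^d=\Rb v^+\oplus E_g\oplus\Rb v^-.
\]
If $f^\pm(u)$ denotes the coefficient of $v^\pm$ in $u$, then
\begin{equation}\label{eq:iterates}
\lambda_+^{-n}g^nu\to f^+(u)v^+\quad\text{and}\quad\lambda_-^{n}g^{-n}u\to f^-(u)v^-\qquad\text{as }n\to\infty.
\end{equation}
In particular $f^\pm$ are non-negative on $\Cbar$, hence positive on $C$. We keep this notation whenever a bi-proximal element called $g$ is under discussion.

\section{Density of bi-proximal elements}\label{sec:density}

The following proposition goes back to Benoist~\cite[Lemma 3.6]{B1997}. Our proof is close to that of~\cite[Theorem 5.1]{Z2023}.

\begin{proposition}\label{prop:density}
The pairs $(\ell_g^+,\ell_g^-)$, with $g\in\Gamma$ bi-proximal, are dense in $\Lambda^2$.
\end{proposition}

We first show that generic elements can be found subject to an open constraint.

\begin{lemma}\label{lem:local}
Suppose $x\in\Lambda$ and $O\subset\Lambda$ is open and non-empty. Then any generic condition is met by some $a\in\Gamma$ with $ax\in O$.
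\end{lemma}

\begin{proof}
Pick an extreme point $y\in O$. Lemma~\ref{lem:limit} gives $T=\lim t_n\gamma_n$ with image $y$. For any $z\in\Lambda$ there is $h\in\Gamma_0$ with $Thz\neq0$, and then $\gamma_nhz\to y$. So by compactness $\Lambda=h_1^{-1}O\cup\dots\cup h_r^{-1}O$ for some $h_i\in\Gamma_0$. Choose $b\in\Gamma_0$ so that every $h_ib$ meets the given condition. One of these elements sends $x$ into $O$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Let $O\subset\Lambda$ be open and non-empty, and let $y$ be an extreme point. By Lemma~\ref{lem:limit} there are $\gamma_n\in\Gamma$ with $\gamma_n\to T$ and $\gamma_n^{-1}\to T'$ in $\Pb(\End(\Rb^d))$, where $T$ has image $y$. Use Lemma~\ref{lem:local} to choose $a\in\Gamma$ with $ay\in O$ and $T'a^{\pm1}y\neq0$. Then choose $h\in\Gamma$ with
\[
ThT'ay\neq0\quad\text{and}\quad Th^{-1}T'a^{-1}y\neq0.
\]
Put $g_n=a\gamma_nh\gamma_n^{-1}$. Then $g_n\to aThT'$ and $g_n^{-1}\to Th^{-1}T'a^{-1}$. These limits have images $ay$ and $y$, and neither vanishes on its image. So $g_n$ is bi-proximal for large $n$, with $\ell_{g_n}^+\to ay\in O$ and $\ell_{g_n}^-\to y$.
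\end{proof}

\section{Supporting hyperplanes}\label{sec:support}

This section contains the two lemmas behind the dimension count. The first will bound the spaces $N(x)$ from above.

\begin{lemma}\label{lem:upper}
Suppose $F$ is a face with $F\cap\Lambda=\emptyset$, and let $k=\dim\Span F$. Then:
\begin{enumerate}[(a)]
\item there is a subspace $K\subset\Rb^d$ of codimension at most $k$ such that, for all $x\in\Lambda$ and $h\in\Gamma$, some supporting hyperplane at $x$ contains $hK$;
\item $k\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $T$ and $p$ from Lemma~\ref{lem:limit} and put $K=\ker T$. As $\Lambda$ is invariant, it suffices to prove (a) for $h=1$. Let $x=[v]\in\Lambda$ with $v\in\Cbar$. Since $\Lambda$ is closed and invariant, either $Tv=0$ or $[Tv]\in\Lambda$. In both cases $Tv$ lies in the relative boundary of the cone $\Cbar\cap\Span F$. So some non-zero functional $f$ on $\Span F$ is non-negative on this cone and vanishes at $Tv$. The functional $f\circ T$ is non-negative on $C$, positive at $p$, and zero on $x$ and $K$. This proves (a).

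If $k\leq2$, then at most two functionals $f$ are needed above, so $\Lambda$ lies in a union of two hyperplanes. This contradicts Observation~\ref{obs:generic}(a).
\end{proof}

For a bi-proximal $g\in\Gamma$, let $F_g$ be the face of $[v^++v^-]$ and let $V_g=\Span F_g$. Thus $V_g$ is $g$-invariant, and $g$ is axial if and only if $V_g=\Rb^d$. The second lemma bounds $N(\ell_g^\pm)$ from below. It is Blayac's observation~\cite[Lemma 3.1]{Bl2020} that the endpoints of a bi-proximal axis are smooth points, applied inside $F_g$.

\begin{lemma}\label{lem:lower}
If $g\in\Gamma$ is bi-proximal, then $V_g\cap N(\ell_g^\pm)=V_g\cap\ker f^\mp$. In particular, these are hyperplanes of $V_g$.
\end{lemma}

\begin{proof}
By symmetry we only treat $\ell_g^+$. One inclusion holds because $\ker f^-$ is a supporting hyperplane at $\ell_g^+$. For the other, let $u\in V_g\cap\ker f^-$ and put $w=v^++v^-$. By~\eqref{eq:iterates} the vectors $\lambda_-^ng^{-n}u\in V_g$ tend to $0$. Since $w$ is in the relative interior of $\Cbar\cap V_g$, there are $\epsilon_n\to0$ with
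\[
-\epsilon_nw\leq\lambda_-^ng^{-n}u\leq\epsilon_nw.
\]
Let $f$ be non-negative on $C$ with $f(v^+)=0$. Applying $\lambda_-^{-n}f\circ g^n$ to these inequalities gives $|f(u)|\leq\epsilon_nf(v^-)$. So $f(u)=0$.
\end{proof}

\section{The main rigidity theorem}\label{sec:rigidity}

We now prove Theorem~\ref{thm:rigidity}. Assume throughout this section that $\Gamma$ is Zariski dense.

Let $n$ be the least integer for which there are $v_1,\dots,v_n\in\Cbar$ with
\[
[v_1],\dots,[v_n]\in\Lambda\quad\text{and}\quad v_1+\dots+v_n\in C.
\]
Then $n\geq2$. Let $U\subset\Lambda^2$ be the set of pairs $([v_1],[v_2])$ coming from such $n$-tuples. It is non-empty and open. For any such tuple the face of $[v_1+v_2]$ misses $\Lambda$. Indeed, if $u\asymp v_1+v_2$ and $[u]\in\Lambda$, then $u+v_3+\dots+v_n\in C$, contrary to the choice of $n$.

By Proposition~\ref{prop:density} there are bi-proximal $g\in\Gamma$ for which the pair $(\ell_g^+,\ell_g^-)$ belongs to $U$. Among them fix one with $k:=\dim V_g$ minimal. Lemma~\ref{lem:upper} applies to $F_g$. It shows that $k\geq3$ and provides a subspace $K$ of codimension at most $k$.

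\begin{lemma}\label{lem:count}
$\dim\big(N(x)+N(y)\big)\leq k$ for every pair $(x,y)\in U$.
\end{lemma}

\begin{proof}
Choose bi-proximal $g_j\in\Gamma$ whose pairs $(\ell^+_{g_j},\ell^-_{g_j})$ lie in $U$ and converge to $(x,y)$. After passing to a subsequence, $V_{g_j}$ converges to a subspace $V$, and by Lemma~\ref{lem:lower} we may assume that $V_{g_j}\cap N(\ell_{g_j}^+)$ converges to a hyperplane $A$ of $V$. The choice of $g$ gives $\dim V\geq k$.

Let $h\in\Gamma$. For each $j$, some supporting hyperplane at $\ell^+_{g_j}$ contains $hK$, and it necessarily contains $N(\ell^+_{g_j})$. A subsequential limit of these hyperplanes is a supporting hyperplane at $x$ which contains $hK$ and $A$. Hence
\[
A+N(x)+hK\neq\Rb^d\qquad\text{for all }h\in\Gamma.
\]
By Observation~\ref{obs:generic}(b), this forces $\dim(A+N(x))\leq k-1$. But $\dim A=\dim V-1\geq k-1$. Therefore $\dim V=k$ and $N(x)\subset A\subset V$. The same argument with $\ell_{g_j}^-$ gives $N(y)\subset V$.
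\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By Lemma~\ref{lem:lower}, both $N(\ell_g^+)$ and $N(\ell_g^-)$ have dimension at least $k-1$. So Lemma~\ref{lem:local} and Observation~\ref{obs:generic}(b) give $a\in\Gamma$ such that $(\ell_g^+,a\ell_g^-)\in U$ and
\[
\dim\big(N(\ell_g^+)+N(a\ell_g^-)\big)\geq\min\{d,2k-2\}.
\]
The left side is at most $k$ by Lemma~\ref{lem:count}, and $2k-2>k$ because $k\geq3$. Hence $k=d$ and $g$ is axial.
\end{proof}

\section{Fixed points and centralizers}\label{sec:centralizers}

Here we characterize axial elements. The statement combines~\cite[Corollary 7.2]{Z2023} with results of Islam~\cite{I2019}, and the use of duality is as in~\cite[Lemma 3.2]{Bl2020}.

\begin{proposition}\label{prop:axial}
For a bi-proximal $g\in\Gamma$ the following are equivalent:
\begin{enumerate}[(a)]
\item $g$ is axial,
\item $g^{\Zb}$ has finite index in $C_\Gamma(g)$,
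\item $g$ fixes no point of $\partial\Omega$ other than $\ell_g^+$ and $\ell_g^-$,
\item $\Cbar\cap E_g=\{0\}$,
\item $\ell_g^+$ lies on no non-trivial segment in $\partial\Omega$.
\end{enumerate}
\end{proposition}

The proof uses one lemma, which rests on the usual argument for co-compactness of centralizers (compare~\cite{R2001,IZ2021}).

\begin{lemma}\label{lem:centralizer}
Suppose $g\in\Gamma$ and $g^{\Zb}$ has finite index in $C_\Gamma(g)$. If $u_1,\dots,u_r\in\Cbar$ are eigenvectors of $g$, then there is a compact set $B\subset\Omega$ such that the closure of $g^{\Zb}B$ contains the convex hull of $[u_1],\dots,[u_r]$.
\end{lemma}

\begin{proof}
Fix $p\in C$. For $c$ large, the convex cone
\[
D=\{v\in\Cbar: c^{-1}v\leq gv\leq cv\}
\]
contains $p,u_1,\dots,u_r$. So the closure of $X:=\{[v]:v\in D\cap C\}$ contains the convex hull in question.

Let $B_0\subset\Omega$ be compact with $\Gamma B_0=\Omega$. If $\gamma B_0$ meets $X$, then $\gamma^{-1}g\gamma$ moves some point of $B_0$ a Hilbert distance at most $\log c$. Only finitely many elements of $\Gamma$ do so, and $\gamma^{-1}g\gamma$ determines the coset $C_\Gamma(g)\gamma$. Hence all such $\gamma$ lie in finitely many cosets $g^{\Zb}\gamma_1,\dots,g^{\Zb}\gamma_s$. Then $X\subset g^{\Zb}B$ for $B=\bigcup_i\gamma_iB_0$.
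\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:axial}]
(a) $\Rightarrow$ (b). The group $C_\Gamma(g)$ preserves the segment $(\ell_g^+,\ell_g^-)\subset\Omega$ and acts properly discontinuously on it. Its subgroup $g^{\Zb}$ acts co-compactly there, so has finite index.

(b) $\Rightarrow$ (a) and (c). If $B\subset\Omega$ is compact, then by~\eqref{eq:iterates} the closure of $g^{\Zb}B$ meets $\partial\Omega$ only in $\ell_g^\pm$. Now apply Lemma~\ref{lem:centralizer}, first to $v^+,v^-$ and then to an arbitrary eigenvector in $\Cbar$.

(c) $\Rightarrow$ (d). If $\Cbar\cap E_g\neq\{0\}$, its projectivization is compact, convex and $g$-invariant, so it contains a fixed point by Brouwer's theorem. This point differs from $\ell_g^\pm$, and it lies in $\partial\Omega$ because $f^+$ vanishes on it.

(d) $\Rightarrow$ (b). The group $\Gamma$ also acts properly discontinuously on the dual domain $\{[f]:f>0\text{ on }\Cbar\setminus\{0\}\}$. By (d), this domain contains the segment $\{[f^++tf^-]:t>0\}$. Repeat the proof of (a) $\Rightarrow$ (b) with this segment.

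So (a)--(d) are equivalent, and clearly (e) implies (a). Finally, assume (a)--(d) and suppose $[\ell_g^+,x]\subset\partial\Omega$. This segment lies in a supporting hyperplane at $\ell_g^+$, which must be $\ker f^-$ by Lemma~\ref{lem:lower}. So $x=[tv^++u]$ with $u\in E_g$. If $u\neq0$, then $\lambda_+^n\|g^{-n}u\|\to\infty$, so the points $g^{-n}x$ accumulate in $\overline\Omega\cap\Pb(E_g)$, contradicting (d). Hence $x=\ell_g^+$, and (e) holds.
\end{proof}

\section{The Prasad--Raghunathan rank}\label{sec:PR}

\begin{definition}[\cite{PR1972}]
For a group $\Delta$, let $A_i(\Delta)$ be the set of elements whose centralizer is virtually $\Zb^j$ for some $j\leq i$. Let $r(\Delta)$ be the least $i$ such that finitely many left translates of $A_i(\Delta)$ cover $\Delta$, or $\infty$ if there is none. The \emph{Prasad--Raghunathan rank} of $\Gamma$ is the supremum of $r(\Delta)$ over finite index subgroups $\Delta\leq\Gamma$.
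\end{definition}

\begin{proposition}\label{prop:PR}
The Prasad--Raghunathan rank of $\Gamma$ is at most one if and only if $\Gamma$ contains an axial element.
\end{proposition}

Zimmer proves the ``if'' part by adapting an argument of Ballmann--Eberlein~\cite{BE1987}. We obtain both parts from the openness of proximality, in the spirit of Abels--Margulis--Soifer~\cite{AMS1995}.

\begin{proof}
By Proposition~\ref{prop:axial}, a bi-proximal element of a finite index subgroup $\Delta\leq\Gamma$ lies in $A_1(\Delta)$ exactly when it is axial. All limits of maps below are taken in $\Pb(\End(\Rb^d))$.

Suppose first that no element is axial. Fix a bi-proximal $g\in\Gamma$, which exists by Proposition~\ref{prop:density}. Given $\gamma_1,\dots,\gamma_m\in\Gamma$, choose $a\in\Gamma$ with
\[
f^+(\gamma_i^{-1}av^+)\neq0\quad\text{and}\quad f^-(a^{-1}\gamma_iv^-)\neq0\qquad\text{for all }i.
\]
By~\eqref{eq:iterates}, each $\gamma_i^{-1}ag^n$ and its inverse converge to proximal maps of rank one. So for large $n$ all the $\gamma_i^{-1}ag^n$ are bi-proximal, and thus $ag^n\notin\bigcup_i\gamma_iA_1(\Gamma)$. Hence $r(\Gamma)\geq2$.

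Now suppose $g\in\Gamma$ is axial, and assume for a contradiction that $r(\Delta)\geq2$ for some finite index subgroup $\Delta$. Passing to a power, we may take $g\in\Delta$. Since $\Delta$ is countable and is not covered by finitely many translates of $A_1(\Delta)$, there is a sequence $\gamma_j\in\Delta$ such that
\begin{equation}\label{eq:escape}
\text{for each $\phi\in\Delta$, the element $\phi\gamma_j$ is axial for only finitely many $j$.}
\end{equation}
We may assume $\gamma_j\to S$ and $\gamma_j^{-1}\to S'$. Choose $b\in\Delta$ with $f^+\circ bS\neq0$ and $u:=S'b^{-1}v^-\neq0$. Then choose $a\in\Delta$ with
\[
f^+(bSav^+)\neq0\quad\text{and}\quad f^-(a^{-1}u)\neq0,
\]
and put $\phi_n=ag^nb$. By~\eqref{eq:iterates}, $\phi_nS$ and $S'\phi_n^{-1}$ converge to proximal maps with images $a\ell_g^+$ and $[u]$. The point $[u]=\lim\gamma_j^{-1}b^{-1}\ell_g^-$ lies in $\partial\Omega$, and it differs from $a\ell_g^+$ because $f^-(v^+)=0$. By Proposition~\ref{prop:axial}(e), the line through these two points meets $\Omega$.

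Consider the set of pairs $(T,T')$ of proximal maps for which $\ell_T^+$ and $\ell_{T'}^+$ are distinct and span a line meeting $\Omega$. This set is open. So it contains $(\phi_nS,S'\phi_n^{-1})$ for some $n$, and therefore contains $(\phi_n\gamma_j,(\phi_n\gamma_j)^{-1})$ for that $n$ and all large $j$. This contradicts~\eqref{eq:escape}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Recall that (10) says that $\Gamma$ has no axial element. So (8), (9), (10) and (11) are equivalent by Proposition~\ref{prop:axial}, and (7) is equivalent to them by Proposition~\ref{prop:PR}. Next, the condition $[x,y]\subset\partial\Omega$ is closed in $x$ and $y$. By Proposition~\ref{prop:density}, each of (4) and (10) therefore says that it holds on all of $\Lambda^2$. Thus (4) $\Leftrightarrow$ (10).

The implications (5) $\Rightarrow$ (6) $\Rightarrow$ (11) are trivial. The following four lemmas finish the proof.

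\begin{lemma} $(10)\Rightarrow(1)$. \end{lemma}

\begin{proof}
By Theorems~\ref{thm:rigidity} and~\ref{thm:benoist}, $\Omega$ is symmetric. Since (4) holds, it is not an ellipsoid. Now apply Theorem~\ref{thm:KV}.
\end{proof}

\begin{lemma} $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$. \end{lemma}

\begin{proof}
Identify $C$ with the positive cone in $\Herm_m(\Kb)$, where $m\geq3$. By the spectral theorem~\cite[Theorem III.1.2]{FK1994}, every element has the form $\sum_{i=1}^mt_ic_i$, where the $c_i$ are orthogonal idempotents of trace one whose sum is the identity $e$. The element lies in $C$ exactly when all $t_i>0$. So $[e]$ and any other point of $\Omega$ lie in a properly embedded simplex with vertices $[c_1],\dots,[c_m]$, and (2) follows by homogeneity. The extreme points are the lines through the idempotents of trace one. They form a compact set which omits the boundary point $[c_1+c_2]$. This gives (3).
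\end{proof}

\begin{lemma} $(2)\Rightarrow(5)$. \end{lemma}

\begin{proof}
Let $x,y\in\partial\Omega$ with $[x,y]\not\subset\partial\Omega$. Take a properly embedded simplex $S$ of dimension at least two containing two points of $(x,y)$. Then $x,y\in\partial S\subset\partial\Omega$. Any two facets of $S$ share a vertex, so $s_{\partial\Omega}(x,y)\leq2$.
\end{proof}

\begin{lemma} $(3)\Rightarrow(10)$. \end{lemma}

\begin{proof}
By (3) there is a non-extreme boundary point, and its face misses $\Lambda$. This face does not span $\Rb^d$, so the subspace $K$ from Lemma~\ref{lem:upper} is non-zero. If $g\in\Gamma$ were axial, then by Lemma~\ref{lem:lower} there would be only one supporting hyperplane at $\ell_g^+$. It would contain $hK$ for every $h\in\Gamma$, contradicting Theorem~\ref{thm:vey}.
\end{proof}

\section{Elements of infinite order}\label{sec:infinite}

In this section we prove Proposition~\ref{prop:infinite}. Nothing above depends on it.

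\subsection{Proof of part (a)}
Let $L=\Qb(\cos\frac{2\pi}{7})$, a cyclic cubic field, and let $\sigma$ generate its Galois group. Let $R$ be the ring of real matrices generated by
\[
u=\begin{pmatrix}0&1&0\\0&0&1\\2&0&0\end{pmatrix}
\]
and the matrices $\diag(a,\sigma a,\sigma^2a)$, with $a$ an algebraic integer of $L$. It is an order in the cyclic algebra $(L/\Qb,\sigma,2)$. The prime $2$ is inert in $L$, so it is not a norm from $L$ and this algebra is a division algebra. Hence $\Gamma=R\cap\SL_3(\Rb)$ is a co-compact lattice in $\SL_3(\Rb)$; see~\cite[Chapter 6]{Mo2015}. It acts faithfully, by $\gamma\cdot X=\gamma X\gamma^t$, on the domain $\Omega\subset\Pb(\Rb^6)$ of positive definite symmetric $3\times3$ matrices. This pair satisfies (1).

Let $g=u-1$. Its eigenvalues are
\[
\alpha=\sqrt[3]{2}-1,\qquad\beta=\sqrt[3]{2}\,e^{2\pi i/3}-1,\qquad\overline\beta,
\]
and their product is $1$. So $g\in\Gamma$, and $g$ has infinite order.

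The centralizer of $g$ in $\SL_3(\Rb)$ is isomorphic to $\Cb^\times$, with $g$ corresponding to $\beta$. As $|\beta|\neq1$, the subgroup $g^{\Zb}$ is co-compact in it, and so has finite index in the discrete subgroup $C_\Gamma(g)$. Thus $(8_\infty)$ fails.

The eigenvalues of $g$ on $\Rb^6$ are $\alpha^2$, $|\beta|^2$, $\alpha\beta$, $\alpha\overline\beta$, $\beta^2$ and $\overline\beta{}^2$. Only the first two are real, and they are distinct. So $g$ has exactly two fixed points in $\Pb(\Rb^6)$, and $(9_\infty)$ fails. \qed

\medskip

The two fixed points of $g$ are at simplicial distance two, so $g$ is also a counterexample to~\cite[Theorem 7.1]{Z2023}. Case 2(b) of the proof given there treats the limits of $g^{\pm n}$ as maps of rank one. In this example the limits of $g^n$ have rank three.

\subsection{Proof of part (b)}
Here $C$ is the positive cone in $J=\Herm_m(\Kb)$, where $m\geq3$, and $m\geq5$ if $\Kb=\Rb$ or $\Cb$. We use the following standard facts~\cite{FK1994}. The group $\Aut(\Omega)$ preserves a symmetric Riemannian metric of non-positive curvature on $\Omega$, and the stabilizer of $[e]$ is $\Aut(J)$. The geodesics through $[e]$ are the curves $t\mapsto[\exp tb]$. Such a geodesic is translated by $\tau_b=P(\exp(b/2))$, where $P$ is the quadratic representation.

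Let $g\in\Gamma$ have infinite order. Since $\Gamma$ is discrete and co-compact, $g$ translates a Riemannian geodesic~\cite[II.6.8 and II.6.10]{BH1999}. After conjugating $\Gamma$, we can therefore write $g=\tau_b\kappa$, where $\kappa\in\Aut(J)$ fixes $b$.

We claim that $\kappa$ fixes three non-zero orthogonal idempotents. If $\Kb\neq\Ob$, then $\kappa$ is conjugation by a $\Kb$-linear isometry of $\Kb^m$, or possibly by an antilinear one when $\Kb=\Cb$; see~\cite{K1947}. Such an isometry splits $\Kb^m$ into orthogonal invariant subspaces of dimension at most two, and of dimension one if $\Kb=\Hb$. There are at least three summands, and $\kappa$ fixes the projections onto them. If $\Kb=\Ob$, then $\Aut(J)$ is the compact connected group $F_4$, and the subgroup $\mathrm{Spin}(8)$ fixing the three diagonal idempotents has full rank~\cite[Chapter 14]{H1990}. So $\kappa$ is conjugate into this subgroup, and the claim follows.

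The Euclidean Jordan algebra of $\kappa$-fixed elements thus has rank $r\geq3$. The spectral theorem in this algebra gives $b=\sum_{i=1}^rt_ic_i$, where the $c_i$ are non-zero orthogonal $\kappa$-fixed idempotents with sum $e$. Then $\tau_b\kappa c_i=\exp(t_i)c_i$, so $g$ fixes the $r$ boundary points $[c_i]$. This proves $(9_\infty)$.

These points are the vertices of a properly embedded simplex $S$. In logarithmic coordinates $S$ is $\Rb^{r-1}$ and $g$ is a translation, so $g^{\Zb}$ does not act co-compactly on $S$. By Lemma~\ref{lem:centralizer}, $g^{\Zb}$ has infinite index in $C_\Gamma(g)$. This proves $(8_\infty)$. \qed

\end{document}
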